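\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\longto{\longrightarrow}
\def\lr{{\mathcal{LR}}}
\def\Face{{\mathcal F}}
\def\bFace{\overline{\mathcal F}}
\def\QQ{{\mathbb Q}}\def\ZZ{{\mathbb Z}}\def\kk{{\mathbb K}}
\def\Span{{\rm Span}}\def\Lie{{\rm Lie}}\def\Ad{{\rm Ad}}
\def\kbprod{\odot_0}
\def\hG{{\hat G}}\def\hB{{\hat B}}\def\hT{{\hat T}}\def\hP{{\hat P}}
\def\hL{{\hat L}}\def\hN{{\hat N}}\def\hW{{\hat W}}\def\hw{{\hat w}}
\def\hnu{{\hat\nu}}\def\hlambda{{\hat\lambda}}
\def\bG{{\mathbf G}}\def\bB{{\mathbf B}}\def\bT{{\mathbf T}}
\def\bU{{\mathbf U}}\def\bS{{\mathbf S}}
\def\fg{{\mathfrak g}}\def\fl{{\mathfrak l}}\def\fn{{\mathfrak n}}
\def\hfg{{\hat{\mathfrak g}}}\def\hfl{{\hat{\mathfrak l}}}
\def\hfn{{\hat{\mathfrak n}}}\def\hfp{{\hat{\mathfrak p}}}

\newtheorem{lemma}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{theoi}{Theorem}
\renewcommand{\thetheoi}{\Alph{theoi}}

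\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill $\square$\par\medskip}
\newenvironment{defin}{\par\medskip\noindent{\bf Definition.}}{\par\medskip}
\newenvironment{remark}{\par\medskip\noindent{\bf Remark.}}{\par\medskip}
\newenvironment{nota}{\par\medskip\noindent{\bf Notation.}}{\par\medskip}

\begin{document}
\title{Local Structure Theorem and\\ Generalized Eigenvalue Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An inclusion $G\subset\hG$ of connected reductive groups determines a convex cone
$\lr^\circ(\hG,G)$, which records the pairs of strictly dominant weights with
$(V_\hnu\otimes V_\nu)^G\neq 0$. Ressayre has listed the faces of this cone, with their
dimensions and their inclusions, in terms of Schubert calculus.
We give a short and self-contained proof of his theorem. It works with highest weight
functions on $\hG$ and uses no Geometric Invariant Theory.

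The proof does not need the usual assumption that the two Lie algebras have no common ideal.
\end{abstract}

\section{Introduction}

Take two connected reductive groups $G\subset\hG$, with maximal tori $T\subset\hT$ lying in
Borel subgroups $B\subset\hB$. The pairs $(\hnu,\nu)$ of strictly dominant weights for which
$V_\hnu\otimes V_\nu$ has a nonzero $G$-invariant vector generate a convex cone
$\lr^\circ=\lr^\circ(\hG,G)$. The main theorem of Ressayre's article \cite{Re2} classifies
the faces of this cone. Our aim is to prove that theorem in a few pages, starting from
classical facts about algebraic groups.

Let $\hG\times G$ act on the affine variety $M=\hG$ by right and left translations.
A one parameter subgroup $\varphi=(\hlambda,\lambda)$ of $\hT\times T$ plays two roles.
It is a linear form on weights, and we call it {\it supporting} if this form is nonpositive
on $\lr^\circ$ and vanishes somewhere on it. It also acts on $M$, with a fixed point set $M^0$
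and an attracting set $M^+$. Let $\bU^-$ be the subgroup of $\hB\times B$ generated by the root
subgroups on which $\varphi$ has negative weight. We call $\varphi$ {\it well covering} if the
map $\bU^-\times M^+\longto M$ is birational, and \'etale at some point of $\{e\}\times M^0$.
The first step (Theorem~\ref{th:equiv}) is:

\begin{theoi}\label{thi:equiv}
A one parameter subgroup of $\hT\times T$ is supporting if and only if it is well covering.
\end{theoi}

The second step (Theorem~\ref{th:span}) finds the equations of a face. Let $S(\lambda)$ be the
largest subtorus of $T$ that acts trivially on the $\lambda$-fixed part of
$\Lie(\hG)/\Lie(G)$, and let $\hW$ be the Weyl group of $\hG$.

\begin{theoi}\label{thi:span}
If $(\hlambda,\lambda)$ is supporting, then for some $\hw\in\hW$ the face that it defines
spans the space of all $(\hnu,\nu)$ such that $\hw^{-1}\hnu$ and $-\nu$ agree on $S(\lambda)$.
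\end{theoi}

Ressayre's parameters are the {\it admissible pairs} $(S,\hw)$. Here $S$ is a subtorus of $T$,
$\hw$ is a coset in $\hW$ modulo the pointwise stabilizer $\hW_S$ of $S$, and admissibility is a
condition of Schubert calculus recalled in Section~\ref{sec:adm}. Kleiman's theorem and linear
algebra turn the two statements above into the following one (Theorem~\ref{th:main}).

\begin{theoi}[Ressayre]\label{thi:main}
The admissible pairs $(S,\hw)$ are in bijection with the faces of $\lr^\circ$. The face of
$(S,\hw)$ has codimension $\dim S$ in the space of weights. It lies in the face of
$(S',\hw')$ exactly when $S'\subset S$ and $\hw\hW_{S'}=\hw'\hW_{S'}$.
\end{theoi}

In \cite{Re2}, the dimension of the faces and the surjectivity are taken from \cite{Re1}.
Together, these two articles use the Hilbert--Mumford criterion, optimal destabilizing subgroups,
variation of GIT quotients, Bia{\l}ynicki-Birula cells, and the theorems of Luna and
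Luna--Richardson on slices and generic isotropy. See \cite{Br2,Ku} for surveys.
Vergne and Walter \cite{VW}, for representations, and Paradan \cite{Pa}, for K\"ahler
manifolds, argue instead with the moment map; their main results are complete lists of
inequalities rather than classifications of faces.

We use none of these tools and no result of these articles, but we borrow several ideas.
Lemma~\ref{lem:slice} is a case of the local structure theorem of Brion, Luna and Vust
\cite{BLV}, and its proof is Knop's \cite{Kn}. The use of such slices to study faces of moment
polytopes goes back to Brion \cite{Br1}. The well covering property is Ressayre's. So is the idea
of extending sections from the fixed point set at the cost of poles \cite{Re1}, on which the
second half of the proof of Theorem~\ref{thi:equiv} rests. The determinant argument of
Lemma~\ref{lem:schubert} comes from Belkale and Kumar \cite{BK} and from \cite{Re1}.
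The dimension of the whole cone, which is the case $\varphi=0$ of Theorem~\ref{thi:span}, was
computed by Montagard and Ressayre \cite{MR}.

The simplification comes from applying the local structure theorem to the group $\hG$ itself,
on both sides at once. Fixed point sets and attracting sets are then cosets of subgroups.
A single slice yields the well covering property, the equations of the face and its dimension.
Once the span of each face is known, injectivity and inclusions need no further geometry.

\bigskip
\noindent{\bf Convention.}
We work over an algebraically closed field $\kk$ of characteristic zero. If $\kk$ is not the
complex field, ${\rm H}^*$ stands for the Chow ring.

\section{Highest weight functions on $\hG$}

\subsection{Classical facts}

Besides the basic structure and representation theory of reductive groups, we use the following.

\begin{enumerate}
\item[(F1)] The orbits of a unipotent group in an affine variety are closed
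(Kostant--Rosenlicht).
\item[(F2)] A birational morphism of smooth varieties is an open immersion near any point
where it is \'etale (Zariski's Main Theorem).
\item[(F3)] Let $\Gamma$ be a connected linear algebraic group. Its Picard group is finite
\cite[\S4]{KKLV}. Any invertible regular function on an irreducible $\Gamma$-variety is an
eigenvector of $\Gamma$ \cite[\S1]{KKV}.
\item[(F4)] If $Y_1$ and $Y_2$ are smooth locally closed subvarieties of a homogeneous space of
such a group $\Gamma$, then $Y_1$ and $gY_2$ meet transversally for general $g\in\Gamma$ \cite{Kl}.
\end{enumerate}

\subsection{The cones and their faces}

\begin{nota}
For a torus $S$, we write $X(S)$ for its characters, $Y(S)$ for its one parameter subgroups
and $\langle\cdot,\cdot\rangle$ for the pairing. Fixed point sets and centralizers are written
with an exponent, stabilizers with an index, and Lie algebras with gothic letters.
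The neutral component of a group $\Gamma$ is $\Gamma^\circ$. We put
$$
\bG=\hG\times G,\qquad \bB=\hB\times B,\qquad \bT=\hT\times T,\qquad E=X(\bT)\otimes\QQ,
$$
and $\bU$ is the unipotent radical of $\bB$. Finally, $M$ is the variety $\hG$ with the
$\bG$-action $(\hat g,g).x=gx\hat g^{-1}$.
\end{nota}

For a dominant weight $\gamma=(\hnu,\nu)$ of $\bG$, set $V_\gamma=V_\hnu\otimes V_\nu$.
Let $\lr\subset E$ be the set of positive rational multiples of the dominant weights $\gamma$
with $V_\gamma^G\neq0$. Then $\lr^\circ$ is the set of strictly dominant points of $\lr$.
A {\it face} of $\lr^\circ$ is a nonempty subset cut out by a linear form that has constant sign
(in the weak sense) on $\lr^\circ$.

By an {\it eigenfunction of weight $\gamma$} we mean a nonzero $h\in\kk[M]$ such that
$h(b^{-1}.x)=\gamma(b)h(x)$ for all $b\in\bB$ and $x\in M$. Since $M$ is the quotient of $\bG$
by the diagonal copy of $G$, Frobenius reciprocity shows that such a function exists if and only if
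$\gamma$ is dominant and $V_\gamma^G\neq0$. A product of eigenfunctions is an eigenfunction.
Hence $\lr$ is a convex cone, and $\lr^\circ+\lr\subset\lr^\circ$.

\begin{defin}
For $\varphi\in Y(\bT)$, let $\bFace_\varphi$ and $\Face_\varphi$ be the sets of zeros of
$\langle\varphi,\cdot\rangle$ in $\lr$ and in $\lr^\circ$ respectively.
We say that $\varphi$ is {\it supporting} if $\langle\varphi,\cdot\rangle\leq0$ on $\lr$ and
$\Face_\varphi$ is not empty.
\end{defin}

The inclusion $\lr^\circ+\lr\subset\lr^\circ$ has two consequences. If $\lr^\circ$ is not
empty, a form that is nonpositive on it is nonpositive on $\lr$; so the faces of $\lr^\circ$ are
the sets $\Face_\varphi$ with $\varphi$ supporting. Moreover, such a face has the same span as
$\bFace_\varphi$. Note also that a face is the intersection of $\lr^\circ$ with its span.

\section{Local Structure Theorem}

\begin{lemma}\label{lem:slice}
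Let $f$ be an eigenfunction whose weight $\gamma$ is strictly dominant, and let $M_f$ be the open
set where $f\neq0$. There is a closed $\bT$-stable subvariety $Z$ of $M_f$ such that
$$
\bU\times Z\longto M_f,\qquad (u,z)\longmapsto u.z
$$
is an isomorphism. The algebra $\kk[Z]$ is spanned by the restrictions of the quotients $h/f^k$,
where $h$ is an eigenfunction and $k\geq0$.
\end{lemma}

\begin{proof}
Let $A$ be the set of linear forms on $\Lie(\bG)$ that restrict to $d\gamma$ on $\Lie(\bB)$.
It is a $\bB$-stable affine space of dimension $\dim\bU$. The formula
$\psi(x)(\xi)=(\xi.f)(x)/f(x)$ defines a $\bB$-equivariant morphism $\psi:M_f\longto A$.

Let $\ell\in A$ be the form that vanishes on all root spaces. It is fixed by $\bT$, so its
stabilizer in $\Lie(\bU)$ is a sum of root spaces. This stabilizer is zero because, for standard
root vectors, $\ell([e_\alpha,e_{-\alpha}])=\langle\alpha^\vee,\gamma\rangle\neq0$.
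Thus $\bU_\ell$ is trivial and $\bU.\ell$ is open in $A$. It is also closed, by (F1). So
$u\mapsto u.\ell$ is an isomorphism from $\bU$ onto $A$.

Put $Z=\psi^{-1}(\ell)$ and write $\psi(x)=u(x).\ell$. Then $x\mapsto(u(x),u(x)^{-1}.x)$ is the
required inverse. Finally $\kk[Z]\simeq\kk[M_f]^\bU=\kk[M]^\bU[1/f]$, and the eigenfunctions span
$\kk[M]^\bU$.
\end{proof}

\section{Well covering one parameter subgroups}

\subsection{Definition}

\begin{nota}
For $\lambda\in Y(T)$, the parabolic subgroup $\hP(\lambda)$ consists of the $g\in\hG$ for which
$\lambda(t)g\lambda(t)^{-1}$ has a limit as $t\to0$, and $P(\lambda)=\hP(\lambda)\cap G$.

Given $\varphi=(\hlambda,\lambda)\in Y(\bT)$, let $M^0$ be its fixed point set in $M$. Let $M^+$
be the set of $x\in M$ for which $p(x)=\lim_{t\to0}\varphi(t).x$ exists.
Let $\bU^-$, $\bU^0$ and $\bU^+$ be the subgroups of $\bU$ generated by the root subgroups with
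$\langle\varphi,\alpha\rangle<0$, $=0$ and $\geq0$ respectively.
\end{nota}

Multiplication $\bU^-\times\bU^+\longto\bU$ is an isomorphism of varieties. The elements of
$\bU^+$ are those $u\in\bU$ for which $\varphi(t)u\varphi(t)^{-1}$ has a limit at $0$.

A point $x\in M$ is fixed by $\varphi$ if and only if $\hlambda=x^{-1}\lambda x$. In that case
$\varphi(t).(gx)=\lambda(t)g\lambda(t)^{-1}x$ for all $g\in\hG$, and therefore
\begin{equation}\label{eq:cosets}
M^0=\hG^\lambda x,\qquad M^+=\hP(\lambda)x .
\end{equation}
So if $M^0$ is not empty, these two varieties are smooth, irreducible and closed in $M$, and
$p:M^+\longto M^0$ is a morphism.

\begin{defin}
We say that $\varphi$ is {\it well covering} if $M^0$ is not empty and the map
$$
\eta:\bU^-\times M^+\longto M,\qquad (u,x)\longmapsto u.x
$$
is birational, and \'etale at some point of $\{e\}\times M^0$.
\end{defin}

\subsection{Relation with faces}

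An eigenfunction $h$ of weight $\gamma$ satisfies
\begin{equation}\label{eq:flow}
h(\varphi(t).x)=t^{-\langle\varphi,\gamma\rangle}h(x).
\end{equation}
In particular, $\langle\varphi,\gamma\rangle\leq0$ if $h$ is nonzero somewhere on $M^+$, and
$\langle\varphi,\gamma\rangle=0$ if $h$ is nonzero somewhere on $M^0$.

\begin{theo}\label{th:equiv}
An element $\varphi$ of $Y(\bT)$ is supporting if and only if it is well covering.
\end{theo}

\begin{proof}
Suppose that $\varphi$ is supporting. Take any eigenfunction $f$ with weight in $\Face_\varphi$,
and let $Z$ be given by Lemma~\ref{lem:slice}. By \eqref{eq:flow}, $f$ is $\varphi$-invariant,
and $(h/f^k)(\varphi(t).z)$ is a polynomial in $t$ for every eigenfunction $h$ and every $z\in Z$.
These quotients span the coordinate ring of the affine variety $Z$. So each $z\in Z$ has a limit
$p(z)$ in $Z$, and $Z^0=Z\cap M^0$ is not empty.

If $x\in M^+\cap M_f$, then $f(p(x))=f(x)\neq0$. The limit can thus be computed in
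$M_f\simeq\bU\times Z$, where $\varphi$ acts by conjugation on the first factor. This gives
\begin{equation}\label{eq:product}
M^+\cap M_f\simeq\bU^+\times Z,\qquad M^0\cap M_f\simeq\bU^0\times Z^0 .
\end{equation}
Hence $\eta$ maps the open set $\bU^-\times(M^+\cap M_f)$, which contains $\{e\}\times Z^0$,
isomorphically onto $M_f$. So $\varphi$ is well covering.

\medskip
Suppose now that $\eta$ is birational, and \'etale at $(e,x_0)$ with $x_0\in M^0$.
An eigenfunction is $\bU^-$-invariant and $\eta$ is dominant, so no eigenfunction vanishes
identically on $M^+$. By \eqref{eq:flow}, $\langle\varphi,\cdot\rangle\leq0$ on $\lr$.
It remains to find a strictly dominant point in $\bFace_\varphi$. This is a convex cone of
dominant elements. So it suffices to show, for each simple root $\alpha$ of $\bG$, that
$\Span(\bFace_\varphi)$ is not orthogonal to $\alpha^\vee$.

The group $\bG^\varphi=\hG^\hlambda\times G^\lambda$ acts on $M^0$ and has $\bT\bU^0$ as a Borel
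subgroup. The root $\alpha$ belongs to one factor of $\bG$; let $H$ be the corresponding factor of
$\bG^\varphi$. It acts freely on $M^0$, with closed orbits, so every simple $H$-module occurs
in $\kk[M^0]$. Choose one whose highest weight is not orthogonal to $\alpha^\vee$, and a simple
$\bG^\varphi$-submodule of $\kk[M^0]$ in which it occurs. A highest weight vector $a$ of this
submodule has a weight $\gamma$ with $\langle\alpha^\vee,\gamma\rangle\neq0$. Also
$\langle\varphi,\gamma\rangle=0$, since $\varphi$ acts trivially on $M^0$. We claim that
$\gamma\in\Span(\bFace_\varphi)$.

As $\eta$ is birational, we can define a rational function $\tilde a$ on $M$ by
$$
\tilde a(u.x)=a(p(x))\qquad(u\in\bU^-,\ x\in M^+).
$$
It is regular at $x_0$ by (F2). It is an eigenvector of $\bB$ of weight $\gamma$. Indeed,
$a\circ p$ is an eigenvector of $\bT\bU^+$ of weight $\gamma$; and for $b\in\bB$ we can write
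$b^{-1}u=u'b'$ with $u'\in\bU^-$, $b'\in\bT\bU^+$ and $\gamma(b')=\gamma(b)^{-1}$.

The divisor of poles of $\tilde a$ is therefore $\bB$-stable and misses $x_0$. By (F3), a positive
multiple of it is the divisor of a regular function $h$, and $h$ is an eigenfunction.
Then $h\tilde a$ is an eigenfunction too. Since $h(x_0)\neq0$, the weight $\gamma'$ of $h$ lies in
$\bFace_\varphi$. So does the weight $\gamma'+\gamma$ of $h\tilde a$, because
$\langle\varphi,\gamma\rangle=0$. The claim follows.
\end{proof}

\section{About the span of a face}

\begin{nota}
For $\lambda\in Y(T)$, let $S(\lambda)$ be the neutral component of the kernel of the action of
$T$ on $\hfg^\lambda/\fg^\lambda$. It contains the image of $\lambda$.
For a subtorus $S$ of $T$ and $\hw\in\hW$, put
$$
E(S,\hw)=\{(\hnu,\nu)\in E\;:\;(\hw^{-1}\hnu)_{|S}=-\nu_{|S}\}.
$$
The pointwise stabilizer of $S$ in $\hW$, which is the Weyl group of $\hG^S$, is written $\hW_S$.
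\end{nota}

The orthogonal of $E(S,\hw)$ in $Y(\bT)$ is $\{(\hw\mu,\mu):\mu\in Y(S)\}$. Hence $E(S,\hw)$ has
codimension $\dim S$, and
\begin{equation}\label{eq:incl}
E(S,\hw)\subset E(S',\hw')\iff S'\subset S\ \mbox{ and }\ \hw\hW_{S'}=\hw'\hW_{S'} .
\end{equation}

\begin{theo}\label{th:span}
Let $\varphi=(\hlambda,\lambda)$ be supporting. There exists $\hw\in\hW$ such that:
\begin{enumerate}
\item $\hlambda=\hw\lambda$ and $\Span(\Face_\varphi)=E(S(\lambda),\hw)$;
\item for some $\lambda'\in Y(S(\lambda))$ with $\hG^{\lambda'}=\hG^{S(\lambda)}$, the element
$(\hw\lambda',\lambda')$ is supporting and defines the same face as $\varphi$.
\end{enumerate}
\end{theo}

\begin{proof}
Choose eigenfunctions $f_1,\dots,f_r$ whose weights lie in $\Face_\varphi$ and span
$\Span(\Face_\varphi)$. Let $f$ be their product, take $Z$ and $Z^0$ as in \eqref{eq:product}, and
fix $z\in Z^0$. Let $\bS$ be the subtorus of $\bT$ such that $Y(\bS)$ is the orthogonal of
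$\Face_\varphi$. In particular $\varphi\in Y(\bS)$.

By \eqref{eq:flow}, an eigenfunction $h$ that is nonzero somewhere on $Z^0$ has its weight in
$\bFace_\varphi$, and then $h/f^k$ is $\bS$-invariant. So $\bS$ fixes $Z^0$ pointwise.
On the other hand, $\bB_z\subset\bT$ by Lemma~\ref{lem:slice}, and the weight of each $f_i$ is
trivial on $\bB_z$ because $f_i(z)\neq0$. Hence $\bS=\bB_z^\circ$, that is,
$$
\bS=\{(z^{-1}sz,s):s\in S\},\qquad\mbox{where }\ S=(B\cap z\hB z^{-1})^\circ\subset T .
$$
The tori $\hT$ and $z\hT z^{-1}$ both contain $S$, so $z\hT z^{-1}=l\hT l^{-1}$ for some
$l\in\hG^S$. Let $\hw\in\hW$ be the class of $z^{-1}l$. Then $z^{-1}sz=\hw s\hw^{-1}$ for all
$s\in S$. This shows that $\hlambda=\hw\lambda$ and $\Span(\Face_\varphi)=E(S,\hw)$.
For the first assertion, we still have to prove that $S=S(\lambda)$.
Write $\hL=\hG^\lambda$ and $L=G^\lambda$.

\medskip
Set $\hat n=\dim\hL-\dim\hL^S$ and $n=\dim L-\dim L^S$. We compute in two ways the codimension
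of the fixed point set of $\bS$ in $M^0=\hL z$. This set is $\hL^Sz$, of codimension $\hat n$.
By \eqref{eq:product}, and since $\bS$ fixes $Z^0$, its codimension is also that of
$(\bU^0)^\bS$ in $\bU^0$. This is the number of positive roots of
$\bG^\varphi=\hw\hL\hw^{-1}\times L$ that are nontrivial on $\bS$, namely $(\hat n+n)/2$.
Therefore $\hat n=n$. This means that $S$ acts trivially on $\hfl/\fl$, so $S\subset S(\lambda)$.

Let $K$ be the neutral component of the kernel of the action of $L$ on $\hfl/\fl$. It contains
$S(\lambda)$. Its Lie algebra is an ideal of $\fl$ and commutes with an $L$-stable complement of
$\fl$ in $\hfl$. So $K$ is normal in $L$ and in $\hL$. The groups $B$ and $z\hB z^{-1}$ contain
the image of $\lambda$, hence they contain Borel subgroups of $L$ and of $\hL$ respectively.
By normality, each of them contains a Borel subgroup of $K$. Any two Borel subgroups of $K$ share
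a maximal torus, so $S$ contains a maximal torus of $K$. Thus $\dim S\geq\dim S(\lambda)$, and
$S=S(\lambda)$.

\medskip
For the second assertion, choose finitely many quotients $h_j/f^{k_j}$ that generate the algebra
$\kk[Z]$, and let $\gamma_j$ be the weight of $h_j$. Modulo the weight of $f$, every point of $\lr$
is a nonnegative combination of the $\gamma_j$. Take $\mu\in Y(S)$ with $\hG^\mu=\hG^S$, and put
$\lambda'=k\lambda+\mu$ for a large integer $k$. Then $\hG^{\lambda'}=\hG^S$. The form
$\varphi'=(\hw\lambda',\lambda')$ vanishes on $\bFace_\varphi$, and it is negative at each
$\gamma_j$ at which $\varphi$ is negative. So it is nonpositive on $\lr$ and has the same zeros
there as $\varphi$.
\end{proof}

\section{The parametrisation of the faces}

\subsection{Admissible pairs}
\label{sec:adm}

A subtorus of $T$ is {\it admissible} if it is the neutral component of the common kernel of some
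set of weights of $T$ in $\hfg/\fg$. For instance, $S(\lambda)$ is admissible: take the weights
orthogonal to $\lambda$.

Let $\lambda\in Y(T)$, $P=P(\lambda)$ and $\hP=\hP(\lambda)$, and let $\iota:G/P\longto\hG/\hP$ be
the natural closed immersion. Write $\Phi^+$ and $\hat\Phi^+$ for the sets of roots of $B$ and
$\hB$. Write $2\rho$ and $2\rho^\lambda$ for the sums of the positive roots of $G$ and $G^\lambda$.
For $\hw\in\hW$, put
$$
\theta^P=\sum_{\alpha\in\Phi^+,\ \langle\lambda,\alpha\rangle>0}\alpha,\qquad
\theta^\hP_\hw=\sum_{\alpha\in\hw^{-1}\hat\Phi^+,\ \langle\lambda,\alpha\rangle>0}\alpha .
$$

\begin{defin}
Let $S$ be an admissible subtorus of $T$ and $\hw\in\hW/\hW_S$. Following \cite{Re2}, we call the
pair $(S,\hw)$ {\it admissible} if some $\lambda\in Y(S)$ satisfies:
\begin{enumerate}
\item[(i)] $\hG^S$ and $G^S$ are Levi subgroups of $\hP$ and $P$; equivalently,
$\hG^\lambda=\hG^S$;
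\item[(ii)] $\iota^*([\overline{\hB\hw\hP/\hP}])\cdot[\overline{BP/P}]=[{\rm pt}]$ in
${\rm H}^*(G/P,\ZZ)$;
\item[(iii)] $\theta^\hP_\hw$ and $\theta^P-2(\rho-\rho^\lambda)$ have the same restriction to $S$.
\end{enumerate}
\end{defin}

\begin{lemma}\label{lem:schubert}
Let $S$ be a subtorus of $T$, let $\lambda\in Y(S)$ satisfy {\rm(i)}, and let
$\varphi=(\hw\lambda,\lambda)$ with $\hw\in\hW$. Then $\eta$ is birational if and only if
{\rm(ii)} holds. When it does, these three conditions are equivalent:
\begin{enumerate}
\item $\varphi$ is well covering;
\item for some $l\in\hG^S$, the varieties $\iota(BP/P)$ and $l\hw^{-1}\hB\hw\hP/\hP$ are
transverse at $\hP/\hP$;
\item condition {\rm(iii)} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift $\hw$ to $\hG$. By \eqref{eq:cosets}, $M^0=\hG^S\hw^{-1}$ and $M^+=\hP\hw^{-1}$.
Let $N\subset G$ and $\hN\subset\hG$ be generated by the root subgroups with
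$\langle\lambda,\alpha\rangle<0$, where $\alpha$ runs over $\Phi^+$ and over $\hw^{-1}\hat\Phi^+$
respectively. Then $\bU^-=\hw\hN\hw^{-1}\times N$, and right translation by $\hw$ turns $\eta$ into
$$
m:N\times\hP\times\hN\longto\hG,\qquad(u,y,\hat u)\longmapsto uy\hat u^{-1}.
$$
The orbit maps identify $N$ with the cell $C=\iota(BP/P)$, and $\hN$ with the cell
$\hat C=\hw^{-1}\hB\hw\hP/\hP$. Since $g\in u\hP\hat u^{-1}$ means that $u\hP=g\hat u\hP$, the
fiber $m^{-1}(g)$ is in bijection with $C\cap g\hat C$.

Both (ii) and the birationality of $m$ force $\dim C+\dim\hat C=\dim\hG/\hP$, so assume this
equality. Apply (F4) to the cells in the closures of $C$ and $\hat C$. For general $g$, the
closures of $C$ and $g\hat C$ meet only along $C\cap g\hat C$, and they do so transversally.
By the projection formula, the product in (ii) is then $\#m^{-1}(g)\cdot[{\rm pt}]$.
In characteristic zero, this proves the first statement.

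\medskip
Assume now that $m$ is birational. For $y\in\hP$, let $J(y)$ be the determinant, in fixed bases, of
$$
\fn\oplus\hfn\longto\hfg/\hfp,\qquad(\xi,\hat\xi)\longmapsto\xi-\Ad(y)\hat\xi .
$$
Then $J(y)\neq0$ if and only if $m$ is \'etale at $(e,y,e)$, and also if and only if $C$ and
$y\hat C$ are transverse at $\hP/\hP$. So each of the first two conditions says that $J$ is nonzero
somewhere on $\hG^S$. Note that $J$ is nonzero somewhere on $\hP$, since $m$ is birational and
$N\times\hN$-equivariant.

The weights of $\fn$ add up to $2(\rho-\rho^\lambda)-\theta^P$, and those of
$\hfg/(\hfp\oplus\hfn)$ add up to $-\theta^\hP_\hw$. Therefore, for $s\in S$,
$$
J(sys^{-1})=\delta(s)J(y),\qquad\mbox{where }\
\delta=(\theta^P-2(\rho-\rho^\lambda))_{|S}-(\theta^\hP_\hw)_{|S}.
$$
If $J$ is nonzero at a point of $\hG^S$, then $\delta$ is trivial. Conversely, if $\delta$ is
trivial, then $J$ takes the same value at $y$ and at $\lim_{t\to0}\lambda(t)y\lambda(t)^{-1}$,
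which lies in $\hG^S$. So $J$ is nonzero somewhere on $\hG^S$.
\end{proof}

\subsection{The main theorem}

\begin{theo}\label{th:main}
Put $\Face(S,\hw)=\{(\hnu,\nu)\in\lr^\circ:(\hw^{-1}\hnu)_{|S}=-\nu_{|S}\}$.
As $(S,\hw)$ runs over the admissible pairs, $\Face(S,\hw)$ runs over all the faces of
$\lr^\circ$, each of them once. The face $\Face(S,\hw)$ has codimension $\dim S$ in $E$.
For two admissible pairs,
$$
\Face(S,\hw)\subset\Face(S',\hw')\iff S'\subset S\ \mbox{ and }\ \hw\hW_{S'}=\hw'\hW_{S'} .
$$
\end{theo}

\begin{proof}
Let $(S,\hw)$ be an admissible pair, with $\lambda$ as in the definition. By (i), a weight of
$\hfg/\fg$ is orthogonal to $\lambda$ if and only if it is trivial on $S$. Since $S$ is
admissible, this gives $S(\lambda)=S$. By Lemma~\ref{lem:schubert} and Theorem~\ref{th:equiv},
$\varphi=(\hw\lambda,\lambda)$ is supporting. By Theorem~\ref{th:span}, $\Face_\varphi$ spans
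$E(S,\hw_1)$ for some $\hw_1$ with $\hw_1\lambda=\hw\lambda$, and (i) shows that
$\hw_1\hW_S=\hw\hW_S$. Thus $\Face(S,\hw)=\Face_\varphi$ is a face, and it spans $E(S,\hw)$.

This gives the codimension. It also shows that $\Face(S,\hw)\subset\Face(S',\hw')$ if and only if
$E(S,\hw)\subset E(S',\hw')$. The inclusion criterion is now \eqref{eq:incl}, and it implies that
distinct pairs give distinct faces.

Finally, let $\Face$ be any face. Theorem~\ref{th:span} provides an admissible torus $S$, an element
$\hw$ and $\lambda'\in Y(S)$ satisfying (i), such that $\Face$ spans $E(S,\hw)$ and
$(\hw\lambda',\lambda')$ is supporting. By Theorem~\ref{th:equiv} and Lemma~\ref{lem:schubert},
$\lambda'$ satisfies (ii) and (iii). So $(S,\hw)$ is admissible, and $\Face=\Face(S,\hw)$.
\end{proof}

\begin{remark}
Theorem~\ref{th:main} is Theorem~5 in the March 2009 arXiv version of \cite{Re2}, with two
differences.
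\begin{enumerate}
\item It is assumed there that $\fg$ contains no nonzero ideal of $\hfg$. For $\varphi=0$, which is
plainly well covering, the group $K$ in the proof of Theorem~\ref{th:span} is then trivial.
So $S(0)$ is trivial and $\lr^\circ$ spans $E$. Under this assumption, codimensions in $E$ and in
$\lr^\circ$ agree.
\item That text has $\hw$ for $\hw^{-1}$ in $\theta^\hP_\hw$ and in the equations of the face, and
it omits the hats in $\hW_{S'}$. We have corrected these misprints: the formulas given here are the
ones that depend only on the coset $\hw\hW_S$.
\end{enumerate}
\end{remark}

\section{Application to tensor products}

Let $G$ be semisimple and embedded diagonally in $\hG=G^s$ with $s\geq2$, and take $\hT=T^s$ and
$\hB=B^s$. We write the points of $E$ as $(\nu_0,\dots,\nu_s)$, with $\nu=\nu_0$ and
$\hnu=(\nu_1,\dots,\nu_s)$. For a parabolic subgroup $P\supset B$, let $L$ be its Levi subgroup
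containing $T$, let $Z(P)$ be the connected center of $L$, and let $W_P\subset W$ be the Weyl groups
of $L$ and $G$. For $w\in W/W_P$, put $\Lambda_w=\overline{BwP/P}$.

Let $\Theta$ be the set of tuples $\tau=(P,w_0,\dots,w_s)$ such that
$[\Lambda_{w_0}]\kbprod\cdots\kbprod[\Lambda_{w_s}]=[{\rm pt}]$ for the Belkale--Kumar product.
By the construction of this product \cite{BK}, the condition means two things: the cup product of
these classes is $[{\rm pt}]$; and, for some $l_0,\dots,l_s\in L$, the cells $l_iw_i^{-1}Bw_iP/P$
meet transversally at $P/P$. Let $\Face(\tau)$ be the set of points of $\lr^\circ$ such that
$\sum_iw_i^{-1}\nu_i$ vanishes on $Z(P)$.

\begin{theo}[Ressayre]
The map $\tau\mapsto\Face(\tau)$ is a bijection between $\Theta$ and the faces of $\lr^\circ$, and
$\Face(\tau)$ has codimension $\dim Z(P)$. For $\tau'=(P',w'_0,\dots,w'_s)$ in $\Theta$, we have
$\Face(\tau)\subset\Face(\tau')$ if and only if $P\subset P'$ and the projection
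$G/P\longto G/P'$ maps each $\Lambda_{w_i}$ onto $\Lambda_{w'_i}$.
\end{theo}

\begin{proof}
Given any tuple $\tau$, choose a dominant $\mu\in Y(T)$ with $P=P(\mu)$, and put
$$
\lambda=w_0\mu,\qquad\hw=(w_1w_0^{-1},\dots,w_sw_0^{-1}),\qquad\varphi=(\hw\lambda,\lambda).
$$
By Theorem~\ref{th:span}, every supporting one parameter subgroup has this form.
The nonzero weights of $\hfg/\fg$ are the roots of $G$. So $S=S(\lambda)$ equals
$w_0Z(P)w_0^{-1}$, and (i) holds.

Identify $G/P(\lambda)$ with $G/P$ by $gP(\lambda)\mapsto gw_0P$. Then $\iota$ is the diagonal
embedding in $(G/P)^s$. Condition (ii) becomes the cup product condition. After translation by
$w_0^{-1}$, the second condition of Lemma~\ref{lem:schubert} becomes the transversality condition
above, in which one may always take $l_0=e$. By Theorem~\ref{th:equiv}, $\tau\in\Theta$ if and only
if $\varphi$ is supporting. In that case $\Face_\varphi=\Face(S,\hw)=\Face(\tau)$, by the proof of
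Theorem~\ref{th:main}. So the map is well defined and onto, and the codimension is as stated.

It remains to prove the inclusion criterion, which implies injectivity. When $P\subset P'$, the
condition on Schubert varieties reads $w_iW_{P'}=w'_iW_{P'}$. It is sufficient, since
$Z(P')\subset Z(P)$.

Conversely, suppose that $\Face(\tau)\subset\Face(\tau')$, and attach $\varphi'$ and $\lambda'$ to
$\tau'$ as above. For positive integers $a$ and $b$, the element $a\varphi+b\varphi'$ is supporting
and defines the face $\Face(\tau)$. By Theorem~\ref{th:span} and \eqref{eq:incl},
$S(a\lambda+b\lambda')=S(\lambda)$. So a root is orthogonal to $a\lambda+b\lambda'$ exactly when it
is orthogonal to $\lambda$. As $a$ and $b$ are arbitrary, $\langle\lambda,\alpha\rangle\geq0$ implies
$\langle\lambda',\alpha\rangle\geq0$ for every root $\alpha$. In other words,
$w_0Pw_0^{-1}\subset w'_0P'(w'_0)^{-1}$. The only conjugate of $P'$ that contains $B$ is $P'$ itself,
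so $w_0W_{P'}=w'_0W_{P'}$ and $P\subset P'$. The statement is symmetric in the indices $0,\dots,s$,
and therefore $w_iW_{P'}=w'_iW_{P'}$ for all $i$.
\end{proof}

\end{document}
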